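\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\s{{\mathbb S}}
\def\e{\varepsilon}
\def\i{\mathrm i}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\trace}{trace}

\begin{document}

\title{Knotted biconservative surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a closed surface embedded in a $4$-dimensional space form is isotopic to a biconservative surface with flat normal bundle if and only if each of its components has normal Euler number zero. In particular, every closed orientable surface, however knotted, is isotopic to a biconservative surface with non-constant mean curvature.
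\end{abstract}

\maketitle

\section{Introduction}

Let $N^n(c)$ be the complete, simply connected space form of curvature $c$. A surface in $N^n(c)$, with mean curvature vector field $H$ and shape operator $A$, is called \emph{biconservative} if
\begin{equation}\label{eq:bic}
2\trace A_{\nabla^\perp_{(\cdot)}H}(\cdot)+\grad|H|^2=0\,.
\end{equation}
This is the tangential part of the biharmonic equation. Equivalently, the stress-bienergy tensor $S_2=-2|H|^2g+4A_H$ is divergence free (see \cite{CMOP,MOR}). Surfaces with parallel mean curvature vector field (PMC) are the obvious solutions.

Most of what is known about \eqref{eq:bic} points to rigidity. In $N^3(c)$ the solutions with non-constant mean curvature are locally rotational \cite{CMOP}. Closed ones exist only for $c>0$, and they are never embedded \cite{MP}. In $N^4(c)$, Montaldo, Oniciuc and Ratto \cite{MOR} proved that a biconservative surface with constant mean curvature (CMC) is PMC if $c\neq0$, and that for $c=0$ the only other local possibility is a cylinder over a curve of constant curvature. They also showed that a CMC biconservative sphere is pseudo-umbilical. Later work in $N^4(c)$ treats, locally, the surfaces on which $H/|H|$ is parallel \cite{YT,NOTY,NR} and the Weingarten surfaces with flat normal bundle \cite{AMOS1}.

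Closed embedded PMC examples come from minimal surfaces in spheres, such as those of \cite{La,KKMS}. Embedded non-CMC biconservative hyperspheres were recently found in $\s^8$ and in some higher dimensions \cite{MORS}. To our knowledge, no closed embedded non-CMC example in $N^4(c)$ has appeared in the literature.\\

It is then natural to ask which closed surfaces can be biconservative in $N^4(c)$, and in which positions. We answer both questions for surfaces with flat normal bundle, and hence without any restriction in the orientable case.\\

{\bf Theorem~\ref{teo:main}}. {\it Let $\Sigma$ be a closed surface smoothly embedded in $N^4(c)$. Then $\Sigma$ is isotopic to a biconservative surface with flat normal bundle if and only if each component of $\Sigma$ has normal Euler number zero. In this case one can also require $|H|$ to be non-constant on every component.}\\

The condition on the Euler number is automatic for orientable surfaces. Thus every genus, every knotted $2$-sphere and every link of orientable surfaces occurs in $\R^4$, $\s^4$ and $\mathbb H^4$. In particular, once the CMC hypothesis of \cite{MOR} is dropped, nothing remains of the theorems of Hopf and Alexandrov. By contrast, a non-minimal \emph{biharmonic} surface with flat normal bundle does not exist in $\R^4$ \cite{FHY}, and in $\s^4$ it lies in a hypersphere \cite{AMOS2}.

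In $N^4(c)$, \eqref{eq:bic} is a system of two equations for two unknown functions, so there is no spare function with which to correct an approximate solution. Our proof rests on two other facts. First, for a rotational surface \eqref{eq:bic} prescribes the length of a certain normal vector, but not its direction (Section~\ref{sec:rot}). This freedom already appears in \cite{AMOS1}, where the normal connection is prescribed. We exploit it by convex integration \cite{Gr}, following the treatment of curves of prescribed curvature and torsion in \cite{Gh,Wa,GR}. The use of a degree argument to fix the endpoints is also found in \cite{GR}. In this way we join round spheres by thin tubes along arbitrary arcs (Section~\ref{sec:tubes}).

Tubes between disjoint round spheres give only ribbon surfaces. The second fact, which reaches all the others, is that a \emph{Whitney move} can be carried out with thin tubes, although it pushes a surface across a two-dimensional disc. We fill the disc with two linked tubes wound in a double spiral (Section~\ref{sec:whitney}). The theorem then follows from classical results on regular homotopy.

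\section{Rotational biconservative surfaces}\label{sec:rot}

From now on $N=N^4(c)$, surfaces are of class $C^\infty$ unless stated otherwise, and isotopies are ambient. The \emph{bead} $S(x,n,\varrho)$ is the sphere of centre $x$ and radius $\varrho$ in the totally geodesic hypersurface through $x$ orthogonal to the unit vector $n$. If $c>0$ we require $\varrho<\pi/(2\sqrt c)$. The \emph{axis} of the bead is the geodesic through $x$ with direction $n$. Beads are PMC, and they have $H\ne0$.

Fix a totally geodesic plane $\Pi\subset N$. The circle of rotations fixing $\Pi$ preserves every bead whose axis lies in $\Pi$. Near $\Pi$, the space of non-trivial orbits is an open half $\mathcal O$ of a totally geodesic hypersurface containing $\Pi$. If $2\pi r$ denotes the length of the orbits, then $\nabla\grad r=-cr\,\mathrm{Id}$ and $|\grad r|^2=1-cr^2$ on $\mathcal O$.

A unit speed curve $\gamma$ in $\mathcal O$ is the \emph{profile} of a rotational surface. Let $T=\gamma'$, and let $E$ be the unit vector tangent to the orbits. The second fundamental form is given by
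$$
B(T,T)=k:=\nabla_TT\,,\qquad B(T,E)=0\,,\qquad B(E,E)=\nu:=-\frac{(\grad r)^\perp}{r}\,.
$$
In particular, the normal bundle is flat. Differentiating $\grad r=r'T-r\nu$ we find
\begin{equation}\label{eq:codazzi}
\nabla^\perp_T\nu=\frac{r'}{r}(k-\nu)\,.
\end{equation}
Since $2H=k+\nu$ and $\nabla^\perp_EH=0$, equation \eqref{eq:bic} reduces to
$$
\langle\nabla^\perp_TH,w\rangle=0\,,\qquad\text{where}\quad w=k+\tfrac13\nu\,.
$$
Writing $2H=w+\frac23\nu$ and using \eqref{eq:codazzi}, we obtain
\begin{equation}\label{eq:key}
4r^{4/3}\langle\nabla^\perp_TH,w\rangle=\big(r^{4/3}|w|^2\big)'-\tfrac{16}{9}\,r^{1/3}r'\langle\nu,w\rangle\,.
\end{equation}

We turn this identity into a control system. A \emph{state} is a triple $(\gamma,T,a)$, where $\gamma\in\mathcal O$, $T$ is a unit vector at $\gamma$ for which $\nu\neq0$, and $a>0$. The states form a $6$-manifold, on which $r'=\langle\grad r,T\rangle$ and $\nu$ are smooth. Orient $\mathcal O$ and regard $T^\perp$ as a complex line. For a complex valued \emph{control} $u(t)$, consider
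\begin{equation}\label{eq:system}
\gamma'=T\,,\qquad \nabla_TT=a\,r^{-2/3}\,u\,\frac{\nu}{|\nu|}-\frac{\nu}{3}\,,\qquad a'=\tfrac89\,r^{-1/3}r'\,|\nu|\,\mathrm{Re}\,u\,.
\end{equation}
Along any solution we have $r^{2/3}|w|=a|u|$ and
\begin{equation}\label{eq:a}
(a^2)'=\tfrac{16}{9}\,r^{1/3}r'\langle\nu,w\rangle\,.
\end{equation}
A \emph{subsolution} is a $C^1$, piecewise $C^2$, unit speed curve with $\nu\ne0$, together with a positive function $a$ which satisfies \eqref{eq:a} and $r^{2/3}|w|\le a$. It solves \eqref{eq:system} for a piecewise continuous control with $|u|\le1$. Finally, we call a state \emph{round} if $a=\frac43r^{2/3}|\nu|$.

\begin{proposition}\label{pro:system}
\begin{itemize}
\item[(a)] If $u$ is smooth and $|u|=1$, then every solution of \eqref{eq:system} is the profile of a biconservative surface.
\item[(b)] The solution with $u=1$ through a round state consists of round states and generates a totally umbilical surface. This is part of a bead if $|\nu|^2+c>0$, and every invariant bead arises in this way.
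\item[(c)] If $c=0$, then \eqref{eq:a} is equivalent to
\begin{equation}\label{eq:E}
\Big(a^2+\tfrac89\,r^{-2/3}(1+r'^2)\Big)'=-\tfrac{32}{27}\,r^{-5/3}r'^3\,.
\end{equation}
\end{itemize}
\end{proposition}

\begin{proof}
Part (a) follows from \eqref{eq:key} and \eqref{eq:a}. For (b), a solution of $k=\nu$ has $|\nu|$ constant by \eqref{eq:codazzi}. It therefore solves \eqref{eq:system} with $u=1$ and $a=\frac43r^{2/3}|\nu|$, and we conclude by uniqueness. For (c), substitute $\langle\nu,k\rangle=-r''/r$ and $|\nu|^2=(1-r'^2)/r^2$ in \eqref{eq:a}.
\end{proof}

The next statement is the classical relaxation principle, in the form that we need.

\begin{proposition}\label{pro:relax}
Consider subsolutions on intervals $[0,l_\xi]$, with a common initial state, where $\xi$ ranges over a compact cube. Assume that $l_\xi$ is continuous in $\xi$, and that the controls $u_\xi$, rescaled to $[0,1]$, are continuous in $\xi$ with values in $L^1$. Then there are smooth controls $v_\xi$, continuous in $\xi$, with $|v_\xi|=1$ and $v_\xi=1$ near both endpoints, whose solutions $(\gamma,T,a)$ are uniformly as close as we wish to the given ones.
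\end{proposition}

\begin{proof}
We work on $[0,1]$. In local coordinates, \eqref{eq:system} has the form $y'=f_0(y)+f_1(y)u$, with $f_1(y)$ real linear. Let $y$ and $\tilde y$ correspond to two controls $u$ and $v$ bounded by $1$. Then
$$
\tilde y(t)-y(t)=\int_0^t\big(f_0(\tilde y)-f_0(y)+(f_1(\tilde y)-f_1(y))v\big)+\int_0^tf_1(y)(v-u)\,.
$$
We integrate the last term by parts and apply Gronwall's inequality. This shows that $\tilde y$ is close to $y$ as soon as $\sup_t|\int_0^t(v-u)|$ is small.

After a convolution and a slight contraction, we may thus assume that $u_\xi(t)$ is smooth in $t$, continuous in $(t,\xi)$, and of modulus less than $1$. The map $z\mapsto(z+u)/(1+\bar uz)$ preserves the unit circle and has mean value $u$ on it. Hence the controls
$$
e^{\i\theta_\xi(t)}=\frac{e^{\i jt}+u_\xi(t)}{1+\overline{u_\xi(t)}\,e^{\i jt}}
$$
satisfy $\int_0^t(e^{\i\theta_\xi}-u_\xi)\to0$ uniformly as $j\to\infty$. We choose $\theta_\xi(t)$ continuous in $(t,\xi)$, and multiply it by a cut-off function which vanishes near $0$ and $1$ and equals $1$ on $[1/j,1-1/j]$. This gives $v_\xi$.
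\end{proof}

\section{Necks and tubes}\label{sec:tubes}

We fix a smooth non-decreasing function $\chi:\R\to[0,1]$ which vanishes on $(-\infty,-\frac14]$ and satisfies $\chi(-x)=1-\chi(x)$.

Our first aim is to grow a small bead out of a given one. Let $S$ be a bead with $|H|=h$, let $x\in S$, and let $\Pi$ contain $x$ and the axis of $S$. The profile of $S$ lies in a totally geodesic half-plane, bounded by the geodesic through $x$ and the centre of $S$. In this half-plane we use coordinates $(s,r)$. Here $s$ is the position on that geodesic of the foot of the perpendicular; it vanishes at $x$ and increases outwards.

Let $X$ be a large constant. For small $\e>0$ and $\lambda\in[2,4]$, let $\Gamma_{\e,\lambda}$ be the $C^1$ curve formed by the following four arcs.
\begin{itemize}
\item[(i)] The profile of $S$, followed towards $x$ until $r=r_1$, where $hr_1^2=F:=\e\sqrt{1-c\e^2}$.
\item[(ii)] The solution of $k=-\nu$, which generates a catenoid. By \eqref{eq:codazzi}, here $|\nu|=F/r^2$ and $r'^2=1-cr^2-F^2/r^2$. We stop at the waist $(s_0,\e)$, where $r'=0$.
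\item[(iii)] The graph $r=\e+(\lambda-1)\,\e\,\chi\big(\frac{s-s_0}{X\e}-\frac12\big)$, for $0\le s-s_0\le X\e$.
\item[(iv)] The profile of a hemisphere, which closes the surface.
\end{itemize}
The coordinate $s$ increases along $\Gamma_{\e,\lambda}$, and on (ii) we have $|ds/dr|=O(\e/\sqrt{r^2-\e^2})$. Therefore, on the last three arcs,
\begin{equation}\label{eq:neck}
r=O(\sqrt\e)\,,\qquad |s|=O(\e|\log\e|)\,,\qquad |k|=O(1/\e)\,.
\end{equation}
We call the surface generated by $\Gamma_{\e,\lambda}$ the \emph{model neck}.

\begin{lemma}\label{lem:neck}
Let $X$ be sufficiently large and $\e$ sufficiently small. For every $\eta>0$ there are $\lambda\in[2,4]$ and a biconservative rotational surface whose profile is $\eta$-close to $\Gamma_{\e,\lambda}$ in $C^1$. The surface coincides with $S$ along \textup{(i)}, and the part corresponding to \textup{(iv)} lies on a bead.
\end{lemma}

\begin{proof}
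On (ii) and (iii) we define $a$ by \eqref{eq:a}, starting from the round value $\frac43r_1^{2/3}h$. On (ii) we have $H=0$ and $w=-\frac23\nu$. By \eqref{eq:key}, the function $a^2-r^{4/3}|w|^2$ is constant there, and it equals $\frac43h^2r_1^{4/3}>0$. At the waist, $a^2=\frac49\e^{-2/3}(1+o(1))$.

Now rescale lengths by $1/\e$, which multiplies $a^2$ by $\e^{2/3}$. As $\e\to0$, the arc (iii) converges to a Euclidean graph with $1\le r\le4$, $r'=O(X^{-1})$ and $k=O(X^{-2})$. Along this graph, \eqref{eq:E} gives
$$
a^2=\tfrac43-\tfrac89r^{-2/3}+O(X^{-2})\,,\qquad\text{while}\qquad r^{4/3}|w|^2=\tfrac19r^{-2/3}+O(X^{-2})\,.
$$
So we have a subsolution for each $\lambda$. At the end of the limit graph,
$$
a^2-\tfrac{16}{9}r^{4/3}|\nu|^2=\tfrac43-\tfrac83\lambda^{-2/3}+O(X^{-2})\,,
$$
which is negative for $\lambda=2$ and positive for $\lambda=4$. These signs persist for small $\e$, and also for the solutions given by Proposition~\ref{pro:relax}. Hence one of these solutions ends at a round state. We continue it with $u=1$ and apply Proposition~\ref{pro:system}.
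\end{proof}

Next we join two beads which are both prescribed. In $\R^4$, consider $S(0,e_4,1)$ and $S(de_1,e_4,1)$, where $d>0$ is small. With coordinates $(x,y,r)$ on $\mathcal O$, their profiles are unit semicircles in the plane $y=0$. An arc of a third unit circle, externally tangent to both, joins them over $d/4\le x\le3d/4$. We call the annulus generated by this arc the \emph{fillet}.

\begin{lemma}\label{lem:fillet}
For each sufficiently small $d>0$ and each $\eta>0$ there is $\kappa>0$ with the following property. Let $|c|<\kappa$, and let $S_0,S_1$ be beads whose axes lie in a common totally geodesic plane. Assume that, up to errors less than $\kappa$, their radii are $1$, the distance between their centres is $d$, and their axes are orthogonal to the segment joining the centres. Then there is a biconservative rotational annulus which lies in $S_0$ and $S_1$ near its two boundary circles and which, in normal coordinates, is $\eta$-close to the fillet in $C^1$.
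\end{lemma}

\begin{proof}
Consider first the Euclidean model. Define $a$ on the arc by \eqref{eq:a}, starting from the round value. Then $a=\frac43+O(d^2)$ and $r^{2/3}|w|=\frac23+O(d^2)$, so every $C^2$-close curve with the same initial state is a subsolution. By symmetry and \eqref{eq:E}, the final state of the arc is round.

We now move the arc sideways by a small function $y(x)$, supported in the interior, keeping $r(x)$ fixed. The final value of $a^2$ is then a constant minus
$$
\frac{32}{27}\int r^{-5/3}\frac{r_x^3}{1+r_x^2+y_x^2}\,dx\,.
$$
It decreases if $y$ is supported where $r_x<0$, and it increases if $y$ is supported where $r_x>0$. This gives a continuous family of curves, with parameter $\xi_6\in[-1,1]$, whose final value of $a$ is too small for $\xi_6=-1$ and too large for $\xi_6=1$. We also move the final position and direction by $\mu(\xi_1,\dots,\xi_5)$ in local coordinates, with $|\xi_i|\le1$ and $\mu$ so small that these two inequalities persist.

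Let $f:[-1,1]^6\to\R^6$ be the difference between the final state and the desired round state. Then $f_i<0$ on the face $\xi_i=-1$ and $f_i>0$ on the face $\xi_i=1$, for each $i$. These strict inequalities still hold after we replace the controls by those of Proposition~\ref{pro:relax}.

Keep these controls fixed. For small $\kappa$, solve \eqref{eq:system} in the orbit space of the plane containing the two axes, starting from a nearby round state of $S_0$ and aiming at a nearby round state of $S_1$. By continuous dependence, the inequalities hold again. By the Poincar\'e--Miranda theorem, $f$ has a zero. The corresponding control equals $1$ near both ends, so Proposition~\ref{pro:system} finishes the proof.
\end{proof}

A \emph{tube datum} consists of a unit speed curve $\sigma:[0,l]\to N$, a unit normal field $n$ along it, and a positive function $\varrho$. The \emph{equator} of the bead $S(\sigma(t),n(t),\varrho(t))$ is its great circle orthogonal to $\sigma'(t)$. The equators sweep out the \emph{tube}. We say that the datum is \emph{$\kappa$-slow} if
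$$
\varrho\,|\nabla_t\sigma'|\,,\quad \varrho\,|\nabla_tn|\,,\quad|\varrho'|\,,\quad\varrho^2|c|\ \le\kappa\,,\qquad\text{and}\qquad\int_0^l\frac{dt}{\varrho}\ge\frac1\kappa\,.
$$
A surface is \emph{$\eta$-close} to the tube if it has a parametrization which, near each $t$, differs from the tube by at most $\eta$ in $C^1$ after lengths are rescaled by $1/\varrho(t)$.

\begin{lemma}\label{lem:tube}
For every $\eta>0$ there is $\kappa(\eta)>0$ with the following property. For each $\kappa(\eta)$-slow datum there is a biconservative annulus with flat normal bundle which is $\eta$-close to the tube. It is bounded by the equators of the first and the last bead, and it coincides with these beads up to latitude $\kappa(\eta)$. The same holds if these two beads are moved by at most $\kappa(\eta)$ in the rescaled metric.
\end{lemma}

\begin{proof}
Fix $d$ much smaller than $\eta$, and put $\vartheta=d/8$. The unit vectors
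$$
v_j=\cos\vartheta\,e_1+\sin\vartheta\,\big(\cos\tfrac{2\pi j}{3}\,e_2+\sin\tfrac{2\pi j}{3}\,e_3\big)\,,\qquad j=1,2,3,
$$
form a basis of $e_4^\perp$, and their sum is $3\cos\vartheta\,e_1$. Divide $[0,l]$ into intervals on which $\int dt/\varrho$ has the same value, as near as possible to $3d\cos\vartheta$. At the points of subdivision place the beads of the datum, using the given beads at the two ends.

Consider one interval, with end beads centred at $x_0$ and $x_3$ and with axis directions $n_0$ and $n_*$. Rescale by $1/\varrho$ and take suitable normal coordinates at $x_0$. As $\kappa\to0$, uniformly, the metric becomes Euclidean, $x_3\to3d\cos\vartheta\,e_1$, and $n_0,n_*\to e_4$. Put $x_1=dv_1$ and $x_2=dv_1+dv_2$.

Given small angles $\tau_1,\tau_2,\tau_3$, define $n_j$ at $x_j$ as follows: transport $n_{j-1}$ along the segment $x_{j-1}x_j$, and then turn it by $\tau_j$ towards the direction of this segment. Consecutive axes then lie in a common totally geodesic plane. In the limit, the differential at $0$ of the map $\tau\mapsto n_3$ is $\tau\mapsto\sum\tau_jv_j$, which is invertible. Hence, for small $\kappa$, there is a small $\tau$ with $n_3=n_*$. We insert the beads $S(x_1,n_1,1)$ and $S(x_2,n_2,1)$, and join consecutive beads by Lemma~\ref{lem:fillet}.

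Each fillet meets a bead in a circle of latitude close to $\arcsin(d/4)$ with respect to the corresponding segment. That segment makes an angle close to $d/8$ with $\sigma'$. So the two circles on a bead lie on opposite sides of the great circle orthogonal to $\sigma'$, at a definite distance from it. We keep the zone between them. The zones and the annuli form a smooth biconservative surface which is $O(d)$-close to the tube.
\end{proof}

A \emph{generic surface} is an immersed closed surface whose only self-intersections are transverse double points. A point on one of its sheets is \emph{round} if that sheet lies on a bead near the point. We say that a generic surface is \emph{admissible} if
\begin{itemize}
\item it is biconservative and has flat normal bundle;
\item each component has round points;
\item at each double point both sheets are round, and their tangent planes are orthogonal.
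\end{itemize}

\begin{proposition}\label{pro:handles}
A surface obtained from an admissible surface by attaching a $1$-handle, or by a finger move, is isotopic to an admissible surface.
\end{proposition}

\begin{proof}
A $1$-handle is determined by a core arc and a field of planes normal to the arc. We slide its feet to round points which are not double points. We may assume that the arc leaves both beads along their outward normal geodesics, and that the planes are parallel along these two segments. Write the planes as the orthogonal complements of the tangent to the arc and of a unit normal field $n$.

Apply Lemma~\ref{lem:neck} at both feet, with error $\e^2$. Let $\sigma$ be the part of the arc between the two small beads, and let $\varrho$ interpolate linearly between their radii. As $\e\to0$, this datum becomes arbitrarily slow. The annulus of Lemma~\ref{lem:tube} then overlaps each small bead in an open zone, and we glue it there, discarding the caps. The result is a $C^1$-small perturbation, at the scale $\e$, of a standard thin handle. So it is isotopic to the given surface, and it is admissible.

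A finger move consists, up to isotopy, in adding a small unknotted sphere which meets one sheet in two points, and joining it to the other sheet by a $1$-handle. Slide the small sphere to a round point, lying on a bead $S=S(x,n,\varrho)$. Let $P$ be a totally geodesic plane which meets $S$ in a great circle through that point. In $P$, take a small circle near the point, orthogonal to the great circle. The bead which has the small circle as a great circle and lies in the hypersurface spanned by $P$ and $n$ meets $S$ orthogonally in two points. We use this bead as the small sphere and attach the handle as above.
\end{proof}

\section{Biconservative Whitney moves}\label{sec:whitney}

Recall (see \cite[\S1.4]{FQ}) that a Whitney disc $W$ for a generic surface is an embedded disc with two corners at double points $p$ and $q$. Its boundary consists of two arcs $\alpha$ and $\beta$ on the surface, which lie on different sheets at $p$ and $q$ and avoid the other double points. Its interior is disjoint from the surface, and it satisfies a framing condition, recalled below. The Whitney move pushes one sheet across $W$ and removes $p$ and $q$.

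\begin{proposition}\label{pro:whitney}
A surface obtained from an admissible surface by a Whitney move is isotopic to an admissible surface.
\end{proposition}

\begin{proof}
We call the sheets along $\alpha$ and $\beta$ the first and the second sheet.

\smallskip
\emph{Step 1: coordinates.} Near $p$ the sheets lie on two orthogonal beads. The totally geodesic plane $P$ through $p$ and the two centres meets each bead in a great circle, and the hypersurfaces containing the beads meet orthogonally along $P$. An isotopy preserving the surface can rotate each sheet about $p$. After such an isotopy, and a small isotopy of $W$, we may assume that near $p$ the disc $W$ is the quadrant of $P$ outside both circles. We do the same at $q$, and we make $W$ orthogonal to the surface along its boundary.

Enlarge $W$ slightly to an open disc $V$, prolonging $\alpha$ and $\beta$. The framing condition says that $V$ has an orthonormal normal frame $\zeta_1,\zeta_2$ with $\zeta_1$ tangent to the first sheet along $\alpha$ and $\zeta_2$ tangent to the second sheet along $\beta$. We take this frame parallel near $p$ and $q$.

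Use the coordinates $(y,z_1,z_2)\mapsto\exp_y(z_1\zeta_1+z_2\zeta_2)$. After correcting them by terms of order $|z|^2$, away from $p$ and $q$, the part of the surface in a neighbourhood $V\times\{|z|<z_0\}$ consists of the two sheets
\begin{equation}\label{eq:sheets}
\{z_2=0,\ z_1^2=\phi_1(y)\}\,,\qquad\{z_1=0,\ z_2^2=\phi_2(y)\}\,.
\end{equation}
Here $\phi_1$ and $\phi_2$ have $0$ as a regular value, have zero sets $\alpha$ and $\beta$, and are negative inside $W$. Shrinking $V$, we may assume $\phi_i<z_0^2/4$.

\smallskip
\emph{Step 2: reduction to a planar problem.} The sheets \eqref{eq:sheets} meet precisely at the common zeros of $\phi_1$ and $\phi_2$. Suppose that we change these functions on a compact subset of $V$, keeping $0$ a regular value and keeping the upper bound, so that their zero sets become two disjoint arcs. The Whitney move is one such change, and any two such changes give isotopic surfaces.

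Indeed, by the Schoenflies theorem, a compactly supported isotopy of $V$ carries one pair of arcs to the other. It extends to an ambient isotopy which acts only on $y$ where $|z|\le z_0/2$. Once the zero sets agree, we interpolate linearly between the functions.

It is therefore enough to find one such change which can be approximated by a biconservative surface.

\smallskip
\emph{Step 3: rounding the corners.} Let $\e=L\delta$, where $L$ is large and $\delta$ is small. The letter $C$ denotes constants independent of $L$ and $\delta$. We shall first choose $L$ and then let $\delta\to0$; the symbol $o(\cdot)$ refers to this limit.

Apply Lemma~\ref{lem:neck}, with error $\e^2$, to the first sheet at $p$ and to the second sheet at $q$. The model neck at $p$ lies in $\{z_2=0\}$. Since its profile is a graph over the $s$-axis, it has the form $z_1^2=\phi(y)$. It meets $V$ in two copies of $\Gamma_{\e,\lambda}$, symmetric about the geodesic tangent to $\beta$ at $p$. By \eqref{eq:neck}, along the neck $\beta$ stays within $O(\e^2\log^2\e)=o(\delta)$ of this geodesic. So $\beta$ runs through the neck, at distance at least $\e/2$ from the arcs (i)--(iii). The same holds for $\alpha$ at $q$.

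We round off the corner $p$ of $W$ in three stages. Coming along $\alpha$, we follow the arcs (ii) and (iii) on the side of $W$. Then we run parallel to $\beta$ at distance $\lambda\e$. Finally we descend to $\beta$. The last two stages have small fixed lengths. We do the same at $q$, exchanging $\alpha$ and $\beta$. After corrections of size $o(\delta)$ at the ends of the necks, we obtain a closed $C^{1,1}$ curve $\Lambda$ of curvature at most $C/\e$.

In the $(x_1,x_2)$-plane, let $I=[-1,1]\times\{0\}$, and let $D$ be the set of points at distance at most $1$ from $I$. There is a $C^{1,1}$ embedding $\Phi$ of a neighbourhood of $D$ into $V$ such that
\begin{equation}\label{eq:Phi}
\Phi(\partial D)=\Lambda\,,\qquad|d\Phi|+|d\Phi^{-1}|\le C\,,\qquad|\nabla d\Phi|\le C/\e\,.
\end{equation}
To see this, take coordinates near a corner in which $W=\{y_2\ge|y_1|\}$. There $\Lambda$ is a graph $y_2=g(y_1)$ with $|g'|\le C$ and $|g''|\le C/\e$. Moreover $g$ converges uniformly to $|y_1|$, and $g''$ is bounded outside any fixed neighbourhood of $0$. Let $y_2=g_*(y_1)$ be a fixed smoothing of the corner, close to $|y_1|$. Map $D$ onto the smoothed disc by a fixed $C^{1,1}$ diffeomorphism, and compose with the shear $y_2\mapsto y_2+g(y_1)-g_*(y_1)$, cut off in the $y_2$ direction.

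By the choice of the fixed diffeomorphism, we can also arrange the following.
\begin{itemize}
\item On the upper side of $D$, the neck at $p$ corresponds to $x_1=-\frac34+o(1)$, and the descent to $\beta$ takes place within $\frac12\le x_1\le\frac34$. The lower side corresponds to $q$ in the same way, after reflection in the origin.
\item $|\nabla d\Phi|\le C$ outside the discs of radius $\frac18$ about $\pm(-\frac34,1)$.
\item $d\Phi$ is an isometry at the two endpoints of $I$.
\end{itemize}

\smallskip
\emph{Step 4: the double spiral.} Choose an even integer $K$ such that $R=1-K\delta$ lies in $[\e,\e+2\delta)$. Take the semicircles of radii $1,1-\delta,\dots,R$, lying alternately to the right and to the left of $I$ and centred at its endpoints, beginning on the right. Join them into a clockwise spiral by graphs over $I$: from radius $\rho+\delta$ to radius $\rho$, use $x_2=\rho+\delta-\delta\chi(x_1)$ above $I$ and $x_2=-\rho-\delta\chi(x_1)$ below $I$.

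The first band has three parts. Its \emph{middle part} is the strip of half-width $3\delta/4$ about this spiral. Its \emph{final part} is the region over $I$ between the graphs
$$
x_2=-R+\tfrac\delta4-\delta\chi(x_1)\qquad\text{and}\qquad x_2=\tfrac\delta4+\big(R-\tfrac\delta2\big)\big(1-2\chi(x_1)\big)\,,
$$
closed by the half-disc of radius $R-\delta/4$ about $(-1,0)$. We transfer these two parts to $V$ by $\Phi$. The \emph{initial part} is defined directly in $V$. It is the strip with central curve $\beta$, running from the end of the arc (iii) at $p$ to $\Phi(1,1)$, whose inner edge is the image of the graph $x_2=1-\frac34\delta\chi(x_1)$. The second band is defined in the same way after reflection in the origin, starting from the neck at $q$ and along $\alpha$.

We check that the edges stay apart. The central curves of the two middle parts alternate with spacing $\delta$, so consecutive edges are at distance about $\delta/2$. The same is true where the final parts meet the middle parts. The two diagonal edges of the final parts differ by the constant $\delta/2$.

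Near the upper side of $D$, measure depth from $\partial D$. The edges of the second band have depths $\delta\chi\pm\frac34\delta$. The next turn of the first band begins at depth $\delta\chi+\frac14\delta$. The curve formed by $\alpha$, the neck and the inner edge of the initial part has depth $\frac34\delta\chi$. These four depths differ pairwise by at least $\delta/4$. Between $p$ and the end of this side, the arc $\beta$ lies outside $\Lambda$ or on it, and its distance from $\Lambda$ is at least $\e/2$ wherever $\chi<1$. The lower side is symmetric. At the two curved ends of $D$, the arcs $\beta$ and $\alpha$ are the central curves of the outermost turns.

Consequently, if we add to $\{\phi_i\ge0\}$ the corresponding neck and band, the boundaries of the two new regions are disjoint embedded arcs. By \eqref{eq:Phi}, different turns of these arcs are at distance at least $\delta/C$.

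We now replace the bands by tube data. For a part with central curve $\sigma_0$, parametrized by arc length, and half-width $\varrho_0$ in the $x$-plane, put
$$
\sigma=\Phi\circ\sigma_0\,,\qquad\varrho=\varrho_0\,\frac{|\det d\Phi|}{|d\Phi(\sigma_0')|}\,.
$$
On the initial parts we use their central curves and half-widths in $V$. We smooth these data slightly, and take $n=\zeta_2$ for the first band and $n=\zeta_1$ for the second.

On the middle parts, $\varrho\le C\delta$, while the curvature of $\sigma$ and $|\varrho'|/\varrho$ are at most $C/\e$. So the data are $(C/L)$-slow, and the strip of half-width $\varrho$ about $\sigma$ has edges within $C\delta/L$ of those of the band. On the initial and final parts, $\varrho\le C\e$, the curvature of $\sigma$ is bounded, and $|\varrho'|\le C\e$. So these data are $o(1)$-slow, and the error in the edges is $o(\delta)$. The closing half-discs are round up to $o(\delta)$, because $d\Phi$ is an isometry at their centres. For large $L$, the separation of the edges therefore persists.

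\smallskip
\emph{Step 5: conclusion.} Over the first strip, take the surface
$$
z_2=0\,,\qquad z_1^2=\varrho^2-\tau^2\,,
$$
where $\tau$ is the signed distance from $\sigma$ in $V$. Close it with a hemisphere and join it to the model neck at $p$, whose own hemisphere is discarded. Do the same for the second strip, exchanging $z_1$ and $z_2$, and smooth the junctions. The resulting surface $\Sigma'$ has the form \eqref{eq:sheets}, with disjoint arcs as zero sets. By Step 2, it is isotopic to the result of the Whitney move.

There is $c_0>0$, independent of $L$ and $\delta$, such that in our coordinate neighbourhood each ball of radius $c_0\delta$ meets $\Sigma'$ within a single nearly flat disc. Indeed, different turns of one sheet lie over separated subsets of $V$. Also, if a point of the first sheet is close to a point of the second, then both are close to $V$, and hence close to the two arcs, which are separated.

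Choose $\eta$ much smaller than $c_0/C$. Then choose $L$ so large that the middle parts are $\kappa(\eta)$-slow, and $\delta$ so small that the initial and final parts are $\kappa(\eta/L)$-slow. Apply Lemma~\ref{lem:tube} to each of the six parts, with tolerance $\eta$ on the middle parts and $\eta/L$ on the others. At the start of each band we use the small bead given by Lemma~\ref{lem:neck}, which differs from the first bead of the datum by $o(1)$ in the rescaled metric. Consecutive annuli fit together smoothly along common beads, and we close each tube with a hemisphere of its last bead.

We obtain a smooth biconservative surface $\Sigma''$ with flat normal bundle. Our coordinates are isometric along $V$, so the tubes of the data differ from $\Sigma'$ by $O(\varrho^2)=o(\delta)$, and their tangent planes are close. Hence $\Sigma''$ is the image of $\Sigma'$ under a map which moves points by at most $C\eta\delta$ and has differential close to that of the inclusion.

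The geodesic interpolation between the inclusion and this map creates no intersection. Two points which met would lie in one of the nearly flat discs above, and there the interpolating maps are injective. So $\Sigma''$ is isotopic to $\Sigma'$. We removed from the original surface only two small discs about $p$ and $q$. Thus the other double points are unchanged, every component still has round points, and $\Sigma''$ is admissible.
\end{proof}

\section{Closed biconservative surfaces in $N^4(c)$}

We shall use three classical facts. Here $e$ denotes the normal Euler number, which is also defined for non-orientable surfaces.
\begin{itemize}
\item[(1)] A closed connected surface embedded in $\R^4$ has $e=0$ if it is orientable. In every case, $e$ is congruent modulo $4$ to twice the Euler characteristic (Whitney, see \cite{Ma}).
\item[(2)] Two immersions of a closed connected surface into $\R^4$ with the same $e$ are regularly homotopic \cite[\S8]{Hi}.
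\item[(3)] Two regularly homotopic generic immersions of a closed surface into a $4$-manifold are related by a finite sequence of isotopies, finger moves and Whitney moves \cite[\S\S1.5--1.6]{FQ}.
\end{itemize}
They apply to $N^4(c)$, which is diffeomorphic to $\R^4$, after a point is removed when $c>0$.

\begin{theorem}\label{teo:main}
Let $\Sigma$ be a closed surface smoothly embedded in $N^4(c)$. Then $\Sigma$ is isotopic to a biconservative surface with flat normal bundle if and only if each component of $\Sigma$ has normal Euler number zero. In this case one can also require $|H|$ to be non-constant on every component.
\end{theorem}

\begin{proof}
The integral of the normal curvature over a component is $2\pi e$, so the condition is necessary.

Conversely, assume that $e=0$ on each component. By (1), every component has even Euler characteristic. So it is diffeomorphic to a sphere with $1$-handles attached, orientable or not. Starting from disjoint beads, Proposition~\ref{pro:handles} gives an embedded admissible surface $\Sigma_0$ diffeomorphic to $\Sigma$. Its components have $e=0$, because its normal bundle is flat. By (2) and (3), there are generic surfaces $\Sigma_0,\Sigma_1,\dots,\Sigma_m=\Sigma$, each obtained from the preceding one, up to isotopy, by a finger move or a Whitney move.

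Suppose that $\Sigma_i$ is isotopic to an admissible surface. The isotopy carries the next move to a move on that surface. By Proposition~\ref{pro:handles} or Proposition~\ref{pro:whitney}, $\Sigma_{i+1}$ is also isotopic to an admissible surface. By induction, $\Sigma$ is isotopic to an admissible surface, which is then embedded.

Finally, we apply Lemma~\ref{lem:neck} at a round point of each component, with $\e$ and $\eta$ small. This does not change the isotopy class. Each component now contains parts of two beads with different radii, so $|H|$ is not constant on it.
\end{proof}

\begin{corollary}
Let $c$ be any real number.
\begin{itemize}
\item[(a)] Every closed orientable surface embedded in $N^4(c)$ is isotopic to a biconservative surface which is not CMC.
\item[(b)] A closed connected surface admits a biconservative embedding into $N^4(c)$ with flat normal bundle if and only if its Euler characteristic is even.
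\end{itemize}
\end{corollary}

\begin{proof}
Part (a) follows from the theorem and (1). In (b), necessity follows from the theorem and (1), and sufficiency from Proposition~\ref{pro:handles}.
\end{proof}

\begin{remark}
Our surfaces are smooth but not real analytic, since they contain open parts of different round spheres. For the same reason they are not biharmonic. We do not know which isotopy classes contain real analytic biconservative surfaces. We also leave open the non-orientable classes with $e\neq0$, where the normal bundle cannot be flat.
\end{remark}

\end{document}
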